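\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Hil}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Neg}{\mathcal N}
\newcommand{\Rob}{\mathcal R}
\newcommand{\Dis}{\mathcal D}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
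\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\imag}{Im}

\title{\textbf{Real subspaces and the decay of vacuum entanglement in conformal field theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vacuum entanglement between two distant balls is studied through their real subspaces of localized vectors. In every conformal net with a finite partition function, the negativity, the robustness of entanglement and the distance to the separable states are shown to decay faster than any power of the distance, and at most exponentially. The exponential rate in the lower bound depends only on the smallest scaling dimension and is determined by a Bessel kernel. For conformal free Bose fields this rate is exact. This proves the exponential law found numerically by Klco and Savage in two and three space dimensions and identifies its constants. Exponential decay is also proved for the observables of free Fermi fields and their subtheories. The main tool is a sharp cluster theorem for the complexification of a standard subspace.
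\end{abstract}

\section{Introduction}

The vacuum of a relativistic quantum field theory is entangled across any two spacelike separated regions, however far apart they are \cite{HC00,VW05}. This is a consequence of the Reeh--Schlieder property, which does not say how much entanglement there is. Consider two balls of radius $r$ whose centres are a distance $d$ apart, and put $\ell=d/2r$. In a conformal theory, correlations between the balls decay like a power of $\ell$. The joint state is mixed, however, so these correlations may be largely classical. The problem addressed here is to find the rate at which the entanglement decays.

For the free massless field, Reznik, Retzker and Silman used a perturbative detector model to bound the negativity from below by $\exp(-c\ell^3)$ \cite{RRS05}. Lattice computations indicate exponential decay instead. This was observed in one space dimension in \cite{MRPR09}. Klco and Savage found a law $e^{-\beta\ell}$ with $\beta=5.29(4)$ in two and $\beta=7.6(1)$ in three space dimensions \cite{KS21a,KS21b}. For the chiral current, an analytic formula for the negativity which exhibits exponential decay was derived in \cite{AHRT26}. For general conformal theories, replica arguments predict that the negativity decays faster than any power \cite{CCT12,PW24}. The general rigorous upper bounds, due to Hollands and Sanders \cite{HS18}, are power laws. To our knowledge, neither the general prediction nor the law of Klco and Savage has been proved.

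\medskip

Our setting resembles that of Lechner and de Oliveira \cite{LO26}, which builds on modular localization \cite{BGL02}. They describe localization by real projections, with spacelike separation expressed by the symplectic complement. Two separated projections $E,F$ need not be orthogonal, and their cluster theorem bounds the defect $\|EF\|$ by a spectral gap \cite[Thm.~5.6]{LO26}. We extend the pairing measured by $\|EF\|$ to the \emph{complex span} of the real subspace. On real vectors this pairing is small, but on complex vectors it is unbounded. The amount of entanglement is governed by the modular frequency at which it first exceeds the scalar product.

The setting and the measures of entanglement are introduced in Section~\ref{sec:setting}. In Section~\ref{sec:cluster} we prove a cluster theorem which locates this threshold (Theorem~\ref{thm:cluster}). It leads to the following constants. For $h>0$, let $\kappa_h$ be the unique number such that the integral operator with kernel
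\begin{equation}
 I_{2h-1}(2\sqrt{xy})\quad\text{on } L^2(0,\kappa_h)
\end{equation}
has norm one, where $I_\nu$ is the modified Bessel function. Put $\beta_h:=2\pi\kappa_h$.

Section~\ref{sec:general} treats an arbitrary conformal net, in any dimension, whose partition function on the sphere is finite at some temperature. Let $h$ be its smallest nonzero scaling dimension. We show that the negativity satisfies, for large $\ell$,
\begin{equation}\label{eq:main1}
 c_\beta\, e^{-\beta\ell}\le \Neg\le C_n\,\ell^{-n}
 \qquad\text{for all }\beta>\beta_h,\ n\in\mathbb N
\end{equation}
(Theorems~\ref{thm:lower} and~\ref{thm:upper}). The same bounds hold for the robustness and for the norm distance to the separable states, so the upper bound also covers entanglement which the negativity does not detect. It applies to the relative entropy of entanglement as well, and thereby improves the power laws of \cite{HS18} to all orders.

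In Section~\ref{sec:free} we show that the lower bound is sharp. For conformal free Bose fields,
\begin{equation}\label{eq:main2}
 \lim_{\ell\to\infty}\ell^{-1}\log\Neg=-\beta_h ,
\end{equation}
and again the robustness and the distance to the separable states behave in the same way (Theorem~\ref{thm:bose}). For the scalar field in two and three space dimensions the rates are $\beta_{1/2}\approx5.24$ and $\beta_1\approx7.55$, close to the lattice extrapolations quoted above. For the Maxwell field the rate is $\beta_2\approx12.0$. The chiral current is also covered, but for its negativity we claim no novelty in view of \cite{AHRT26}. We also obtain an exponential upper bound for the observables of free Fermi fields. Hence the decay is exponential in non-Gaussian models such as the chiral $\mathrm{SU}(N)_k$ and Virasoro minimal models (Corollary~\ref{cor:sub}).

\medskip

Some questions remain open. We do not prove \eqref{eq:main2}, or any exponential upper bound, for general interacting theories. For the relative entropy of entanglement of free Bose fields, the rate is determined only up to a factor of two. Massive theories are not treated.

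The arguments use basic modular theory and no replica method. The facts needed about representations of $\mathrm{SL}(2,\R)$ are collected in Appendix~\ref{app}.

\section{Real subspaces and bipartite vacuum states}\label{sec:setting}

\subsection{Basic definitions}
Scalar products are antilinear in the first argument. A closed real subspace $H$ of a complex Hilbert space $\Hil$ is \emph{standard} if $H\cap iH=\{0\}$ and $H+iH$ is dense. Its Tomita operator $f+ig\mapsto f-ig$ has the polar decomposition $J\Delta^{1/2}$, and its symplectic complement is $H'=JH$. For $f\in H$ we have $\Delta^{1/2}f=Jf$ and $\|\Delta^{1/4}f\|\le\|f\|$. The space $\Delta^{1/4}H$ is dense in the space of $J$-invariant vectors.

Time translations, dilations and special conformal transformations in the time direction generate a group locally isomorphic to $\mathrm{SL}(2,\R)$. Let $U$ be a unitary representation of its universal cover. We write $P$ for the Hamiltonian, $P'$ for its conjugate under the conformal inversion, and $V(\tau)$ for the unitary representing $x\mapsto e^{-\tau}x$. We also put
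\[
 L=\tfrac12(P+P'),\qquad K=\tfrac12(P'-P).
\]
Here $L$ is the conformal Hamiltonian, and $K$ generates the flow preserving the unit double cone.

\begin{definition}\label{def:css}
A \emph{conformal standard subspace} is a standard subspace $H$ together with such a representation $U$, satisfying
\begin{enumerate}[(i),nosep]
\item $\Delta=e^{2\pi K}$,
\item $V(\tau)H\subset H$ for $\tau\ge0$,
\item $L\ge0$, and $\Tr e^{-\tau_0L}<\infty$ for some $\tau_0>0$.
\end{enumerate}
The smallest nonzero eigenvalue of $L$ is denoted $h$.
\end{definition}

We use an identity of Buchholz, D'Antoni and Longo \cite[Sect.~3]{BDL07}. In every positive energy representation, with $\Delta=e^{2\pi K}$,
\begin{equation}\label{eq:BDL}
 \Delta^{1/4}V(\tau)\Delta^{-1/4}\subset e^{-\tau L},\qquad\tau\ge0 .
\end{equation}
By (ii) this gives $\Delta^{1/4}V(\tau)z=e^{-\tau L}\Delta^{1/4}z$ for all $z\in H+iH$. In particular $e^{-\tau L}$ preserves $\Delta^{1/4}H$, so it commutes with $J$. Thus $L$ has an orthonormal basis of $J$-invariant eigenvectors.

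The subspaces $V(\tau)H$ and $H'$ are separated in the sense of \cite{LO26}. Their pairing is $\ip{V(\tau)f}{Jg}=c_\tau(f,g)$ for $f,g\in H$, where
\begin{equation}
 c_\tau(z,w):=\ip{\Delta^{1/4}z}{e^{-\tau L}\Delta^{1/4}w},\qquad z,w\in H+iH .
\end{equation}
This form is positive, and it is real on $H\times H$. If $\ker L=\{0\}$, the real projections $E_\tau,E'$ onto the two subspaces therefore satisfy
\begin{equation}\label{eq:realcluster}
 \|E_\tau E'\|=\sup\{c_\tau(f,f): f\in H,\ \|f\|\le1\}\le e^{-h\tau}.
\end{equation}
This is the conformal counterpart of the cluster theorem of \cite{LO26}.

\begin{definition}
A \emph{conformal vacuum system} consists of a von Neumann algebra $\M$ with a cyclic and separating unit vector $\Om$, and a representation $U$, such that
\begin{enumerate}[(i),nosep]
\item $H=\overline{\M_{\rm sa}\Om}$ is a conformal standard subspace,
\item $\alpha_\tau:=\operatorname{Ad}V(\tau)$ maps $\M$ into itself for $\tau\ge0$,
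\item $\ker L=\C\Om\neq\Hil$.
\end{enumerate}
\end{definition}

Our subject is the vacuum state on the commuting pair $\alpha_\tau(\M)$, $\M'$. Throughout, $\tau$ and $\ell$ are related by
\begin{equation}
 \ell=\cosh(\tau/2).
\end{equation}

\begin{example}[\bfseries Conformal nets]
Let $\mathcal A$ be a nontrivial conformal net with unique vacuum in the sense of \cite{BGL93}, on Minkowski space or on the circle. Let $\M$ be the algebra of the unit double cone, respectively of the interval $(-1,1)$. By \cite[Thm.~2.3]{BGL93}, $\Delta=e^{2\pi K}$, and $\M'$ is the algebra of the causal complement in the conformal completion. So we have a conformal vacuum system as soon as $\Tr e^{-\tau_0L}<\infty$ for some $\tau_0$.

Consider two disjoint closed balls at time zero with radii $r_1,r_2$ and centres a distance $d$ apart. A conformal transformation maps them to $\{|\mathbf x|\le e^{-\tau}\}$ and $\{|\mathbf x|\ge1\}\cup\{\infty\}$, where $\cosh\tau=(d^2-r_1^2-r_2^2)/2r_1r_2$ is their inversive distance. The algebras of the two double cones are therefore equivalent to $\alpha_\tau(\M)$, $\M'$ by a unitary fixing $\Om$, with
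\[
 \ell^2=\frac{d^2-(r_1-r_2)^2}{4r_1r_2}.
\]
For equal radii this is $\ell=d/2r$, as in the Introduction.
\end{example}

\begin{example}[\bfseries Free fields]\label{ex:free}
Let $H\subset\Hil_1$ be a conformal standard subspace with $\ker L=\{0\}$. On the Bose Fock space over $\Hil_1$, let $\M$ be generated by the Weyl operators $W(f)=\exp i(a^*(f)+a(f))$, $f\in H$. On the even part of the Fermi Fock space, let $\M$ be generated by the even polynomials in $a^*(f)+a(f)$, $f\in H$. In both cases the modular operator is the second quantization of that of $H$ \cite{EO73,Foi83}. With the second quantization of $U$ we obtain conformal vacuum systems, which we call \emph{free Bose} and \emph{even Fermi} systems.

The massless scalar field in $s\ge2$ space dimensions gives a free Bose system with $h=(s-1)/2$ \cite{HL82,BGL93}. The Maxwell field in three space dimensions gives one with $h=2$ \cite{LMPR19}.
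\end{example}

\subsection{Measures of entanglement}
Fix a conformal vacuum system. For $a\in\M$, put $\om(a)=\ip{\Om}{a\Om}$ and $\xi_a=\Delta^{1/4}a\Om$. Then
\begin{equation}\label{eq:xi}
 \|\xi_a\|\le\|a\|,\qquad J\xi_a=\xi_{a^*},\qquad
 \xi_{\alpha_\tau(a)}=e^{-\tau L}\xi_a,\qquad
 \ip{\xi_a}{\xi_b}\ge0\ \text{ for }a,b\ge0 .
\end{equation}
We identify $\M'$ with the opposite algebra $\M^{\rm op}$ by $b\mapsto Jb^*J$. The bipartite vacuum state is then
\begin{equation}\label{eq:state}
 \om_\tau(a\otimes b):=\ip{\Om}{\alpha_\tau(a)Jb^*J\Om}=\ip{\xi_{a^*}}{e^{-\tau L}\xi_b}.
\end{equation}
Let $\Psi_0=\Om,\Psi_1,\Psi_2,\dots$ be any $J$-invariant orthonormal basis with $L\Psi_j=\eps_j\Psi_j$. The functionals $\varphi_j(a):=\ip{\Psi_j}{\xi_a}$ are normal and hermitian, have norm at most one, and
\begin{equation}\label{eq:expansion}
 \om_\tau=\om\otimes\om+\sum_{j\ge1}e^{-\tau\eps_j}\,\varphi_j\otimes\varphi_j .
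\end{equation}
We always assume $\tau\ge\tau_0$, so that the series converges absolutely. It defines a normal state on $\M\,\bar\otimes\,\M^{\rm op}$, whose distance from $\om\otimes\om$ is of order $\ell^{-2h}$. The same series defines a normal hermitian functional $\om_\tau^\Gamma$ on $\M\,\bar\otimes\,\M$, the \emph{partial transpose} of $\om_\tau$.

As in \cite{HS18}, a functional is called \emph{separable} if it is an absolutely convergent sum of products of positive normal functionals.

\begin{definition}
The \emph{negativity} \cite{VW02}, the \emph{robustness} \cite{VT99}, the \emph{distance to the separable states} and the \emph{relative entropy of entanglement} of $\om_\tau$ are
\begin{align*}
 \Neg&=\tfrac12(\|\om_\tau^\Gamma\|-1)=\sup\{-\om_\tau^\Gamma(X):X\in\M\,\bar\otimes\,\M,\ 0\le X\le1\},\\
 \Rob&=\inf\{\sigma_-(1):\om_\tau=\sigma_+-\sigma_-,\ \sigma_\pm\text{ separable}\},\\
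 \Dis&=\inf_\sigma\|\om_\tau-\sigma\|,\qquad\qquad E_R=\inf_\sigma S(\om_\tau\|\sigma).
\end{align*}
In the last line $\sigma$ runs over the separable states, and $S$ is Araki's relative entropy.
\end{definition}

Separable functionals have positive partial transposes. If $\om_\tau=\sigma_+-\sigma_-$, then $\om_\tau\le\sigma_+$, and the state $\sigma_+/\sigma_+(1)$ is within $2\sigma_-(1)$ of $\om_\tau$. Together with Pinsker's inequality, this gives
\begin{equation}\label{eq:order}
 \Neg\le\Rob,\qquad \Dis\le2\Rob,\qquad \tfrac12\Dis^2\le E_R\le\log(1+\Rob).
\end{equation}
So it suffices to bound $\Neg$ and $\Dis$ from below and $\Rob$ from above.

Let $\|\phi\|_\pi$ be the infimum of $\sum_n\|\phi_n\|\|\phi_n'\|$ over all expansions $\phi=\sum_n\phi_n\otimes\phi_n'$ into hermitian normal functionals. Splitting each factor into its positive and negative parts, in the spirit of \cite{HS18}, we get
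\begin{equation}\label{eq:pi}
 \Rob\le\|\om_\tau-\sigma\|_\pi\qquad\text{for every separable }\sigma .
\end{equation}

\section{A cluster theorem for complex vectors}\label{sec:cluster}

The bound \eqref{eq:realcluster} does not extend to $H+iH$, because $\Delta^{1/4}$ is unbounded there. We now determine the size of $c_\tau$ on vectors of bounded modular frequency.

In this section $U$ is a representation with $L\ge h>0$ and $\Tr e^{-\tau_0L}<\infty$. Later it will act on $\Om^\perp$ or on a one-particle space. We decompose it into irreducible representations with lowest weights $h_i\ge h$. As recalled in Appendix~\ref{app}, the $i$-th summand can be identified with $L^2(\R,dk)$ so that $K$ is multiplication by $k$. The functions
\[
 e_{i,n}(k)=w_{h_i}(k)^{1/2}\,p_{h_i,n}(k),\qquad n\ge0,
\]
then form an orthonormal basis of eigenvectors of $L$, with eigenvalues $h_i+n$.

Let $\chi_k$ be the spectral projection of $K$ for $(-\infty,k]$, and define the bounded operator
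\begin{equation}
 Y_\tau(k):=\Delta^{1/4}\chi_k\,e^{-\tau L/2}.
\end{equation}
Then $c_\tau(z,z)=\|Y_\tau(k)^*z\|^2$ whenever $z=\chi_kz$. To describe the limit $\tau\to\infty$, put
\[
 u_{h,n}(x):=\frac{x^{h+n-1/2}}{\sqrt{n!\,\Gamma(2h+n)}},\qquad\text{so that}\qquad
 \sum_{n\ge0}u_{h,n}(x)u_{h,n}(y)=I_{2h-1}(2\sqrt{xy}).
\]
Let $B_h(\kappa)$ be the positive operator with this kernel on $L^2(0,\kappa)$.

\begin{lemma}\label{lem:B}
The function $\kappa\mapsto\|B_h(\kappa)\|$ is continuous and increases strictly from $0$ to $\infty$. Hence there is a unique $\kappa_h$ with $\|B_h(\kappa_h)\|=1$. If $h'\ge h\ge\frac12$, then $\|B_{h'}(\kappa)\|\le\|B_h(\kappa)\|$.
\end{lemma}
\begin{proof}
By scaling, $B_h(\kappa)$ is unitarily equivalent to $\kappa^{2h}\sum_n\kappa^{2n}|u_{h,n}\rangle\langle u_{h,n}|$ on $L^2(0,1)$. The sum is nonzero, norm continuous and increasing in $\kappa\ge0$, which gives the first claim. The last claim holds because $I_\nu(x)$ is positive and decreasing in $\nu\ge0$ for fixed $x>0$ \cite[\S10.37]{DLMF}.
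\end{proof}

Let $D_\ell$ be the unitary which acts on every summand by $(D_\ell\psi)(x)=\ell^{1/2}\psi(\ell x)$. Let $Y_\infty(\kappa)$ map $e_{i,n}$ to the function $1_{(0,\kappa)}u_{h_i,n}$ in the $i$-th summand. The Hilbert--Schmidt norm is denoted $\|\cdot\|_2$.

\begin{theorem}\label{thm:cluster}
Let $\kappa>0$.
\begin{enumerate}[a)]
\item $Y_\infty(\kappa)$ is a Hilbert--Schmidt operator with $Y_\infty(\kappa)Y_\infty(\kappa)^*=\bigoplus_iB_{h_i}(\kappa)$, and
\[
 \lim_{\ell\to\infty}\|D_\ell Y_\tau(\kappa\ell)-Y_\infty(\kappa)\|_2=0 .
\]
In particular, $\|Y_\tau(\kappa\ell)\|^2\to\max_i\|B_{h_i}(\kappa)\|$.
\item For $\theta\in\{\frac14,\frac12\}$ there is $C>0$ such that, for all large $\ell$,
\[
 \|\Delta^{1/4-\theta}(1-\chi_{\kappa\ell})e^{-\tau L/2}\|_2\le Ce^{-2\pi\theta\kappa\ell}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We first prove a bound which is uniform in the basis vector. Put $\ell_0=e^{1+\tau_0/2}$. We claim that there is $C_1$, depending only on $h$ and $\tau_0$, with
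\begin{equation}\label{eq:dom}
 \|Y_\tau(k)e_{i,n}\|\le C_1\,e^{C_1k/\ell}\,e^{-\tau_0(h_i+n)/2},\qquad k\ge0,\ \ell\ge\ell_0 .
\end{equation}
Write $\nu=h_i$. The part of $\Delta^{1/4}\chi_ke_{i,n}$ on the negative half line has norm at most one. On the positive half line, \eqref{eq:wbound} and $\Gamma(2\nu+1)\ge(2\nu/e)^{2\nu}$ give
\[
 \int_0^ke^{\pi k'}w_\nu(k')\,dk'\le\sqrt2\,e^{1/(3h)}\,\frac{(2\nu+2k)^{2\nu}}{\Gamma(2\nu+1)}
 \le\sqrt2\,e^{1/(3h)}\,\big(e(1+k/\nu)\big)^{2\nu}.
\]
The coefficients in \eqref{eq:rec} satisfy $a_j\ge\gamma j$ with $\gamma=\min\{1,\sqrt{2h}\}$. So for $|k'|\le k$ and $n\ge1$, \eqref{eq:pbound} gives
\[
 |p_{\nu,n}(k')|\le\frac{(n+2k/\gamma)^n}{n!}\le\Big(e\Big(1+\frac{2k}{\gamma n}\Big)\Big)^n .
\]
Now $e^{-\tau/2}\le1/\ell$. Moreover, for $m>0$, $y\ge0$ and $\ell\ge\ell_0$,
\[
 \Big(\frac e\ell\Big(1+\frac ym\Big)\Big)^m\le e^{-\tau_0m/2}\Big(1+\frac{\ell_0y}{\ell m}\Big)^m\le e^{-\tau_0m/2}\,e^{\ell_0y/\ell}.
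\]
Applying this with $m=\nu$ and with $m=n$ proves \eqref{eq:dom}.

a) Fix $i$ and $n$. The function $D_\ell Y_\tau(\kappa\ell)e_{i,n}$ vanishes for $x>\kappa$, and its part on $x<0$ has norm at most $\ell^{-\nu-n}$. For $0<x<\kappa$ it equals
\[
 e^{-\tau(\nu+n)/2}\,\big(\ell\,e^{\pi\ell x}w_\nu(\ell x)\big)^{1/2}\,p_{\nu,n}(\ell x).
\]
We have $2\ell e^{-\tau/2}\to1$. By \eqref{eq:asym}, this expression therefore converges pointwise to $u_{\nu,n}(x)$. By \eqref{eq:wbound} and \eqref{eq:pbound} it is dominated by a multiple of $1+x^{\nu-1/2}$, so it also converges in $L^2(0,\kappa)$.

For $k=\kappa\ell$, the right hand side of \eqref{eq:dom} is independent of $\ell$ and square summable over $i,n$. Dominated convergence gives convergence in Hilbert--Schmidt norm. The formula for $Y_\infty Y_\infty^*$ follows from the definitions.

b) By \eqref{eq:dom}, $\|Y_\tau(k)\|_2\le C_2e^{C_1k/\ell}$. We split $(\kappa\ell,\infty)$ into intervals of length one. The norm in question is then at most
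\[
 \sum_{m\ge0}e^{-2\pi\theta(\kappa\ell+m)}\,\|Y_\tau(\kappa\ell+m+1)\|_2
 \le C_2\,e^{C_1\kappa}\,e^{-2\pi\theta\kappa\ell}\sum_{m\ge0}e^{-2\pi\theta m+C_1(m+1)/\ell}.
\]
The last sum is uniformly bounded for large $\ell$.
\end{proof}

\section{Entanglement in general conformal theories}\label{sec:general}

In this section $(\M,\Om,U)$ is an arbitrary conformal vacuum system.

\subsection{The lower bound}
Any local vector on which $c_\tau$ exceeds the scalar product detects entanglement. The next lemma is a quantitative form of a known test for positivity of the partial transpose \cite{VW05,SV05}.

\begin{lemma}\label{lem:witness}
For every nonzero $A\in\M$,
\[
 \min\{\Neg,\Dis\}\ge\frac{c_\tau(A\Om,A\Om)-\|A\Om\|^2}{2\|A\|^2}.
\]
\end{lemma}
\begin{proof}
Consider $X=A^*A\otimes1+1\otimes A^*A-A^*\otimes A-A\otimes A^*$. Its norm is at most $4\|A\|^2$ in both $\M\,\bar\otimes\,\M$ and $\M\,\bar\otimes\,\M^{\rm op}$. In the first of these algebras, $X=Z^*Z$ with $Z=A\otimes1-1\otimes A$. Hence $X$ is positive there, and $\sigma(X)\ge0$ for every separable $\sigma$. By \eqref{eq:state},
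\[
 \om_\tau(X)=\om_\tau^\Gamma(X)=2\|A\Om\|^2-2c_\tau(A\Om,A\Om).
\]
Both bounds follow.
\end{proof}

Theorem~\ref{thm:cluster} supplies such vectors as soon as modular frequencies slightly above $\kappa_h\ell$ are allowed. It remains to create them by operators of controlled norm.

\begin{theorem}\label{thm:lower}
For every $\beta>\beta_h=2\pi\kappa_h$ there is $c>0$ such that, for all large $\ell$,
\[
 \min\{\Neg,\Dis,\Rob\}\ge c\,e^{-\beta\ell},\qquad E_R\ge c\,e^{-2\beta\ell}.
\]
\end{theorem}
\begin{proof}
Put $\kappa=\beta/2\pi$ and $Y_\infty=Y_\infty(\kappa)$. We apply Section~\ref{sec:cluster} to $\Om^\perp$, with the summands labelled so that $h_1=h$. Since $\|B_h(\kappa)\|>1$, there is $f\in C_c^\infty(0,\kappa)$ which, as a vector in the first summand, satisfies
\begin{equation}\label{eq:f}
 \|Y_\infty^*f\|>\|f\| .
\end{equation}
Let $F=f/u_{h,0}\in C_c^\infty(0,\kappa)$. We let $F$ act by multiplication on every summand.

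The vectors $\xi_a$ are dense, and the spectral subspace $\{L\le h\}$ is finite-dimensional. So there is $a\in\M$ such that the component of $\xi_a$ in this subspace is exactly $e_{1,0}$. The vectors $\zeta_t:=e^{th}e^{-tL}\xi_a$ lie in $\Om^\perp$ and converge to $e_{1,0}$ as $t\to\infty$. Hence $FY_\infty\zeta_t\to f$. By \eqref{eq:f} we can fix $t>0$ such that $\psi:=FY_\infty\zeta_t$ satisfies
\begin{equation}\label{eq:gap}
 \delta:=\|Y_\infty^*\psi\|^2-\|\psi\|^2>0 .
\end{equation}

Now define $G_\ell(k)=e^{\pi(k-\kappa\ell)}F(k/\ell)$ and write $G_\ell(k)=\int g_\ell(v)e^{2\pi ikv}dv$. Since $F(k/\ell)$ vanishes for $k\ge\kappa\ell$, the $L^2$ norms of $G_\ell$ and $G_\ell'$ are bounded uniformly in $\ell\ge1$. Therefore so is $\|g_\ell\|_{L^1}$. It follows that the operators
\[
 A_\ell:=e^{th}\int g_\ell(v)\,\Delta^{iv}\alpha_{t+\tau/2}(a)\Delta^{-iv}\,dv\ \in\M
\]
are uniformly bounded. By \eqref{eq:xi}, $\xi_{A_\ell}=G_\ell(K)e^{-\tau L/2}\zeta_t$, and thus
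\[
 \psi_\ell:=e^{\pi\kappa\ell}A_\ell\Om=F(K/\ell)\,Y_\tau(\kappa\ell)\,\zeta_t .
\]
Theorem~\ref{thm:cluster}~a) gives $D_\ell\psi_\ell\to\psi$ and $Y_\tau(\kappa\ell)^*\psi_\ell\to Y_\infty^*\psi$. As $\psi_\ell=\chi_{\kappa\ell}\psi_\ell$, we obtain
\[
 e^{2\pi\kappa\ell}\big(c_\tau(A_\ell\Om,A_\ell\Om)-\|A_\ell\Om\|^2\big)\longrightarrow\delta .
\]
The claims now follow from \eqref{eq:gap}, Lemma~\ref{lem:witness} and \eqref{eq:order}.
\end{proof}

\subsection{The upper bound}
Taking $\sigma=\om\otimes\om$ in \eqref{eq:pi} gives the power law $\Rob=O(\ell^{-2h})$. We do better by absorbing most of the series \eqref{eq:expansion} into the separable functional.

\begin{lemma}\label{lem:absorb}
Let $b_j\in\M_{\rm sa}$, $j\ge1$, satisfy $\sum_je^{-\tau\eps_j}\|b_j\|^2\le1$. Then
\[
 \Rob\le\sum_{j\ge1}e^{-\tau\eps_j}\,(1+\|\xi_{b_j}\|)\,\|\xi_{b_j}-\Psi_j\| .
\]
\end{lemma}
\begin{proof}
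Put $\phi_j(a)=\ip{\xi_{b_j}}{\xi_a}$. By \eqref{eq:xi}, the functionals $\|b_j\|\om\pm\phi_j$ are positive. Hence
\[
 \|b_j\|^2\,\om\otimes\om+\phi_j\otimes\phi_j=\frac12\sum_\pm(\|b_j\|\om\pm\phi_j)\otimes(\|b_j\|\om\pm\phi_j)
\]
is separable. By the hypothesis, $\sigma:=\om\otimes\om+\sum_je^{-\tau\eps_j}\phi_j\otimes\phi_j$ is then separable too. We have
\[
 \om_\tau-\sigma=\sum_{j\ge1}e^{-\tau\eps_j}\big((\varphi_j-\phi_j)\otimes\varphi_j+\phi_j\otimes(\varphi_j-\phi_j)\big),
\]
with $\|\phi_j\|\le\|\xi_{b_j}\|$ and $\|\varphi_j-\phi_j\|\le\|\Psi_j-\xi_{b_j}\|$. Now apply \eqref{eq:pi}.
\end{proof}

Suitable operators $b_j$ are produced by the dilations. The argument is related to the classical fact that the eigenfunctions of a compact symmetric Markov semigroup lie in every $L^p$ with $1<p<\infty$ \cite[Sect.~1.6]{Dav89}.

\begin{theorem}\label{thm:upper}
For every $n\in\mathbb N$, each of $\Rob$, $\Neg$, $\Dis$ and $E_R$ is $O(\ell^{-n})$ as $\ell\to\infty$.
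\end{theorem}
\begin{proof}
The vectors $\xi_a$ with $a\in\M_{\rm sa}$ are dense among the $J$-invariant vectors, and the spectral subspace $\{L\le5n\}$ is finite-dimensional. For each of the finitely many $j\ge1$ with $\eps_j\le n$, we can therefore choose $x_j\in\M_{\rm sa}$ such that the component of $\xi_{x_j}$ in this subspace is $\Psi_j$. Put
\[
 b_j:=e^{\tau\eps_j/4}\,\alpha_{\tau/4}(x_j)\quad\text{if }\eps_j\le n,\qquad\qquad b_j:=0\quad\text{otherwise}.
\]
Then $\sum_je^{-\tau\eps_j}\|b_j\|^2=O(e^{-\tau h/2})$, so Lemma~\ref{lem:absorb} applies for large $\tau$. For $\eps_j\le n$,
\[
 \|\xi_{b_j}-\Psi_j\|=e^{\tau\eps_j/4}\,\|e^{-\tau L/4}(\xi_{x_j}-\Psi_j)\|\le e^{-n\tau}\|x_j\| .
\]
The remaining terms contribute $\sum_{\eps_j>n}e^{-\tau\eps_j}\le e^{-n(\tau-\tau_0)}\Tr e^{-\tau_0L}$. Thus $\Rob=O(e^{-n\tau})=O(\ell^{-2n})$, and \eqref{eq:order} gives the other claims.
\end{proof}

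\section{Free fields}\label{sec:free}

We now consider the systems of Example~\ref{ex:free}. The results of Section~\ref{sec:cluster} are applied to the one-particle space $\Hil_1$. In particular, $H$, $c_\tau$, $Y_\tau$ and all Hilbert--Schmidt norms refer to $\Hil_1$. We fix a $J$-invariant orthonormal basis $(e_m)$ of $\Hil_1$ with $Le_m=\lambda_me_m$.

\subsection{The exact rate for Bose fields}
The strategy is to add just enough local noise to make the vacuum separable. That Gaussian states can be recognized as separable by splitting off a classical covariance is due to Werner and Wolf \cite{WW01}; for lattice scalar fields see \cite{KBS23}.

We use three standard facts about Weyl operators. First,
\begin{equation}\label{eq:weyl}
 W(\eta)W(f)W(\eta)^*=e^{-2i\imag\ip{\eta}{f}}\,W(f),
\end{equation}
so $\operatorname{Ad}W(\eta)$ preserves $\M$ for every $\eta\in\Hil_1$. Second, $\xi_{W(f)}=e^{-\|f\|^2/2}\operatorname{Exp}(i\Delta^{1/4}f)$, where exponential vectors satisfy $\ip{\operatorname{Exp}x}{\operatorname{Exp}y}=e^{\ip xy}$. With \eqref{eq:state} this gives
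\begin{equation}\label{eq:gauss}
 \om_\tau(W(f)\otimes W(g))=\exp\big(-\tfrac12\|f\|^2-\tfrac12\|g\|^2-c_\tau(f,g)\big).
\end{equation}
Third, for a real quadratic form $\mu$ on $H$, the functional $W(f)\mapsto e^{-\mu(f)/2}$ is positive on the Weyl algebra if
\begin{equation}\label{eq:uncert}
 \mu(f)+\mu(g)\ge2\imag\ip fg\qquad\text{for all }f,g\in H .
\end{equation}

The first lemma shows that the effect of symmetric noise is quadratic in its amplitude. This is needed for the sharp rate.

\begin{lemma}\label{lem:noise}
Let $\zeta$ be a random vector in $H$ with the same distribution as $-\zeta$, and let $\Phi(a)=\Ex\,[W(\zeta)aW(\zeta)^*]$ for $a\in\M$. Then
\[
 \|\om_\tau\circ(\Phi\otimes\Phi)-\om_\tau\|_\pi\le16\;\Ex\|\zeta\|^2\sum_{j\ge0}e^{-\tau\eps_j}.
\]
\end{lemma}
\begin{proof}
Fix a nonzero value of $\zeta$ and put $\delta=\|\zeta\|^2$. Write $W(\zeta)=e^{iX}$, $u=1-\cos X$ and $v=\sin X$. For a selfadjoint contraction $a\in\M$,
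\[
 x:=\tfrac12\big(e^{iX}ae^{-iX}+e^{-iX}ae^{iX}\big)-a=vav+uau-ua-au .
\]
Since $\pm(ua+au)\le\delta+u^2/\delta$, we have $-y\le x\le y$ with $y:=v^2+u^2+\delta+u^2/\delta\in\M$. By \eqref{eq:xi},
\[
 \|\xi_y\|^2-\|\xi_x\|^2=\ip{\xi_{y+x}}{\xi_{y-x}}\ge0 .
\]
The operator $y$ is a function of $X$ with $0\le y\le2X^2+\delta+X^4/(4\delta)$. In the vacuum, $X$ is a centred Gaussian variable of variance $\delta$. Hence
\[
 \|\xi_x\|\le\|\xi_y\|\le\|y\Om\|\le\big(2\sqrt3+1+\tfrac14\sqrt{105}\big)\delta\le8\delta .
\]
Averaging over $\zeta$ gives $\|\varphi_j\circ\Phi-\varphi_j\|\le8\,\Ex\|\zeta\|^2$ for all $j\ge0$. Since $\|\varphi_j\circ\Phi\|\le1$, the claim follows from \eqref{eq:expansion}.
\end{proof}

The second lemma uses the cluster theorem to find the noise.

\begin{lemma}\label{lem:repair}
Let $h\ge\frac12$ and $0<\kappa<\kappa_h$. There is $C>0$ with the following property. For all large $\ell$ there exists a centred Gaussian random vector $\zeta$ in $H$ with $\Ex\|\zeta\|^2\le Ce^{-2\pi\kappa\ell}$, such that
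\[
 \mu(f):=\|f\|^2-c_\tau(f,f)+Q(f),\qquad Q(f):=4\,\Ex\big[(\imag\ip{\zeta}{f})^2\big],
\]
satisfies \eqref{eq:uncert}.
\end{lemma}
\begin{proof}
Let $f,g\in H$ and $z=f+ig$. Then $\|z\|^2=\|f\|^2+\|g\|^2-2\imag\ip fg$ and $c_\tau(z,z)=c_\tau(f,f)+c_\tau(g,g)$. So \eqref{eq:uncert} is equivalent to
\begin{equation}\label{eq:goal}
 c_\tau(z,z)\le\|z\|^2+Q(f)+Q(g).
\end{equation}
By Lemma~\ref{lem:B} and Theorem~\ref{thm:cluster}~a), there is $q<1$ with $\|Y_\tau(\kappa\ell)\|^2\le q$ for all large $\ell$. Put $v_m=\Delta^{-1/4}(1-\chi_{\kappa\ell})e^{-\tau L/2}e_m$. We split $z$ at the modular frequency $\kappa\ell$ and obtain
\[
 c_\tau(z,z)^{1/2}\le\sqrt q\,\|z\|+\Big(\sum_m|\ip{v_m}{\Delta^{1/2}z}|^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:split}
 c_\tau(z,z)\le\|z\|^2+\frac1{1-q}\sum_m|\ip{v_m}{\Delta^{1/2}z}|^2 .
\end{equation}

Next we express the last sum through the symplectic form. For large $\ell$ we have $\Delta\ge2$ on the range of $1-\chi_{\kappa\ell}$. So $y_m:=\Delta^{1/2}(1-\Delta)^{-1}v_m$ lies in $H+iH$, and both $\|y_m\|$ and $\|\Delta^{1/2}y_m\|$ are at most $2\|v_m\|$. Write $y_m=y_{m,1}+iy_{m,2}$ with $y_{m,p}\in H$. Then
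\[
 \|y_{m,1}\|^2+\|y_{m,2}\|^2=\tfrac12\big(\|y_m\|^2+\|\Delta^{1/2}y_m\|^2\big)\le4\|v_m\|^2 .
\]
The sesquilinear form $[y,z]:=\ip yz-\ip{\Delta^{1/2}y}{\Delta^{1/2}z}$ equals $2i\imag\ip yz$ when $y,z\in H$. By construction, $[y_m,z]=\ip{v_m}{\Delta^{1/2}z}$. Expanding both arguments, we find
\begin{equation}\label{eq:sympl}
 |\ip{v_m}{\Delta^{1/2}z}|^2\le8\sum_{p=1,2}\Big((\imag\ip{y_{m,p}}{f})^2+(\imag\ip{y_{m,p}}{g})^2\Big).
\end{equation}

Let $\gamma_{m,p}$ be independent standard Gaussian variables, and set
\[
 \zeta:=\Big(\frac2{1-q}\Big)^{1/2}\sum_{m,p}\gamma_{m,p}\,y_{m,p}.
\]
Then \eqref{eq:split} and \eqref{eq:sympl} give \eqref{eq:goal}. Finally, $\Ex\|\zeta\|^2\le\frac8{1-q}\sum_m\|v_m\|^2$. This is $O(e^{-2\pi\kappa\ell})$ by Theorem~\ref{thm:cluster}~b) with $\theta=\frac12$.
\end{proof}

\begin{theorem}\label{thm:bose}
For every free Bose system with $h\ge\frac12$,
\[
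 \lim_{\ell\to\infty}\frac{\log\Neg}\ell=\lim_{\ell\to\infty}\frac{\log\Dis}\ell=\lim_{\ell\to\infty}\frac{\log\Rob}\ell=-\beta_h .
\]
Moreover, $e^{-(2\beta_h+o(1))\ell}\le E_R\le e^{-(\beta_h-o(1))\ell}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lower} and \eqref{eq:order}, it suffices to show that $\Rob=O(e^{-2\pi\kappa\ell})$ for each $0<\kappa<\kappa_h$. Take $\zeta$, $Q$ and $\mu$ from Lemma~\ref{lem:repair}, and let $\Phi$ be the map of Lemma~\ref{lem:noise}. By that lemma and \eqref{eq:pi}, we only need to show that $\om_\tau\circ(\Phi\otimes\Phi)$ is a $\|\cdot\|_\pi$-limit of separable functionals.

We first realize $\mu$ by a normal state. On $\Hil_1$, the operator $e^{-\tau L}$ is Hilbert--Schmidt and has norm less than one. So the squeezed vector
\[
 \Xi:=\exp\Big(-\frac12\sum_me^{-\tau\lambda_m}a^*(e_m)^2\Big)\Om
\]
belongs to Fock space. It satisfies $\ip{\Xi}{\operatorname{Exp}(i\Delta^{1/4}f)}=e^{c_\tau(f,f)/2}$ for $f\in H$. By \eqref{eq:weyl}, $\Phi(W(f))=e^{-Q(f)/2}W(f)$. Hence the normal functional $\rho(a):=\ip{\Xi}{\xi_{\Phi(a)}}$ satisfies
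\[
 \rho(W(f))=e^{-\mu(f)/2}.
\]
It is positive on the Weyl algebra by Lemma~\ref{lem:repair}, and so it is a state on $\M$ by Kaplansky's density theorem.

Next we introduce a classical displacement shared by the two regions. The functional $f\mapsto\ip{e_m}{\Delta^{1/4}f}$ on $H$ is real and has norm at most one. It therefore equals $-2\imag\ip{\eta_m}{\,\cdot\,}$ for some $\eta_m\in\Hil_1$ with $\|\eta_m\|\le\frac12$. With independent standard Gaussian variables $\gamma_m$, the series $\eta=\sum_m\gamma_me^{-\tau\lambda_m/2}\eta_m$ converges almost surely. Put $\rho_\eta=\rho\circ\operatorname{Ad}W(\eta)$. By \eqref{eq:weyl} and \eqref{eq:gauss},
\begin{align*}
 \Ex\big[\rho_\eta(W(f))\,\rho_\eta(W(g))\big]
 &=\exp\big(-\tfrac12\mu(f)-\tfrac12\mu(g)-\tfrac12c_\tau(f+g,f+g)\big)\\
 &=\om_\tau\big(\Phi(W(f))\otimes\Phi(W(g))\big).
\end{align*}
By normality, $\om_\tau\circ(\Phi\otimes\Phi)=\Ex[\rho_\eta\otimes\rho_\eta]$. The map $\eta\mapsto\rho_\eta\otimes\rho_\eta$ is bounded and $\|\cdot\|_\pi$-continuous on the separable space $\Hil_1$. Its average is therefore a $\|\cdot\|_\pi$-limit of finite convex combinations of product states.
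\end{proof}

\begin{corollary}
For the free massless scalar field in $s\ge2$ space dimensions, the logarithmic negativity of two balls of radius $r$ at distance $d$ is
\[
 \log(1+2\Neg)=\exp\Big(-\big(\beta_{(s-1)/2}+o(1)\big)\frac d{2r}\Big),\qquad \frac dr\to\infty .
\]
For the Maxwell field in three space dimensions, the same holds with the rate $\beta_2$.
\end{corollary}

The constants are easy to evaluate, since $\|B_h(\kappa)\|$ is the largest eigenvalue of the Gram matrix
\[
 \ip{u_{h,m}}{u_{h,n}}_{L^2(0,\kappa)}=\frac{\kappa^{2h+m+n}}{(2h+m+n)\sqrt{m!\,n!\,\Gamma(2h+m)\,\Gamma(2h+n)}} .
\]
Truncating this matrix gives the following approximate values, which are not used in any proof.
\begin{center}
\begin{tabular}{lcccc}
\hline
field & $h$ & $\kappa_h$ & $\beta_h$ & lattice \cite{KS21a,KS21b}\\
\hline
scalar, $s=2$ & $1/2$ & $0.834$ & $5.24$ & $5.29(4)$\\
scalar, $s=3$ & $1$ & $1.202$ & $7.55$ & $7.6(1)$\\
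Maxwell, $s=3$ & $2$ & $1.916$ & $12.0$ & \\
\hline
\end{tabular}
\end{center}

\subsection{Fermi fields and subtheories}
Fermi fields are bounded operators, so Lemma~\ref{lem:absorb} can be applied to them directly.

\begin{proposition}\label{prop:fermi}
For every even Fermi system there is $c>0$ with $\Rob=O(e^{-c\ell})$.
\end{proposition}
\begin{proof}
For $\kappa\le1$ we have $Y_\infty(\kappa)=1_{(0,\kappa)}Y_\infty(1)$, so $\|Y_\infty(\kappa)\|_2\to0$ as $\kappa\to0$. By Theorem~\ref{thm:cluster}~a), we can fix $\kappa>0$ such that $4\|Y_\tau(\kappa\ell)\|_2^2\le\log2$ for all large $\ell$.

Let $\Pi$ be the spectral projection of $K$ for $[-\kappa\ell,\kappa\ell]$. It commutes with $J$. Hence the vectors $f_m:=\Delta^{-1/4}\Pi e_m$ lie in $H$, and
\[
 e^{-\tau\lambda_m/2}\|f_m\|=e^{-\tau\lambda_m/2}\|\Delta^{1/4}\Pi e_m\|\le\|Y_\tau(\kappa\ell)e_m\| .
\]
Let $I=\{m_1<\dots<m_{2n}\}$ be a nonempty set of even cardinality. Define $b_I$ as $i^n$ times the normally ordered product of the operators $a^*(f_m)+a(f_m)$, $m\in I$. By Wick's theorem $b_I\in\M$. It is selfadjoint and satisfies $\|b_I\|\le\prod_{m\in I}2\|f_m\|$. Moreover,
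\[
 \xi_{b_I}=i^na^*(\Pi e_{m_1})\cdots a^*(\Pi e_{m_{2n}})\Om .
\]
As $\Pi\to1$, this vector converges to $\Psi_I:=i^na^*(e_{m_1})\cdots a^*(e_{m_{2n}})\Om$. So the $\Psi_I$ are $J$-invariant. They form an orthonormal eigenbasis of $\Om^\perp$ with eigenvalues $\eps_I=\sum_{m\in I}\lambda_m$.

The hypothesis of Lemma~\ref{lem:absorb} holds because
\[
 \sum_Ie^{-\tau\eps_I}\|b_I\|^2\le\prod_m\big(1+4\|Y_\tau(\kappa\ell)e_m\|^2\big)-1\le1 .
\]
We also have $\|\xi_{b_I}\|\le1$ and $\|\xi_{b_I}-\Psi_I\|\le\sum_{m\in I}\|(1-\Pi)e_m\|$. The lemma and the Cauchy--Schwarz inequality give
\[
 \Rob\le2\prod_m(1+e^{-\tau\lambda_m})\sum_me^{-\tau\lambda_m}\|(1-\Pi)e_m\|\le C\,\|(1-\Pi)e^{-\tau L/2}\|_2 .
\]
Conjugation by $J$ shows that the last norm equals $\sqrt2\,\|(1-\chi_{\kappa\ell})e^{-\tau L/2}\|_2$. This is $O(e^{-\pi\kappa\ell/2})$ by Theorem~\ref{thm:cluster}~b) with $\theta=\frac14$.
\end{proof}

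\begin{corollary}\label{cor:sub}
Let $\mathcal A$ be a nontrivial conformal subnet of a net which gives an even Fermi system, or a free Bose system with $h\ge\frac12$. Then there are $c,c'>0$ such that, for $\mathcal A$ and all large $\ell$, each of $\Neg$, $\Dis$, $\Rob$ and $E_R$ lies between $e^{-c'\ell}$ and $e^{-c\ell}$.
\end{corollary}
\begin{proof}
The subnet inherits the trace condition, so Theorem~\ref{thm:lower} gives the lower bounds. Separable functionals restrict to separable functionals, so $\Rob$ does not increase on passing to a subnet. The upper bounds follow from Theorem~\ref{thm:bose}, Proposition~\ref{prop:fermi} and \eqref{eq:order}.
\end{proof}

This applies to the chiral $\mathrm{SU}(N)_k$ nets, which are generated by currents of free fermions \cite{Was98}. By the coset construction \cite{GKO86}, it also applies to the Virasoro nets with central charge less than one.

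\appendix
\section{Lowest weight representations}\label{app}

A unitary representation of the universal cover of $\mathrm{SL}(2,\R)$ in which $L$ is strictly positive with discrete spectrum is a direct sum of irreducible lowest weight representations. The representation of lowest weight $\nu>0$ has an orthonormal basis $(e_n)_{n\ge0}$ with
\begin{equation}\label{eq:rec}
 Le_n=(\nu+n)e_n,\qquad 2Ke_n=a_{n+1}e_{n+1}+a_ne_{n-1},\qquad a_n=\sqrt{n(n+2\nu-1)} .
\end{equation}
The vector $e_0$ is cyclic for $K$, and its spectral measure has the density
\[
 w_\nu(k)=\frac{2^{2\nu}\,|\Gamma(\nu+ik)|^2}{2\pi\,\Gamma(2\nu)} .
\]
Furthermore $e_n=p_{\nu,n}(K)e_0$, where the $p_{\nu,n}$ are the orthonormal Meixner--Pollaczek polynomials determined by \eqref{eq:rec}; see \cite{KV98}. Since $a_n$ is increasing, the recursion gives by induction
\begin{equation}\label{eq:pbound}
 |p_{\nu,n}(k)|\le\prod_{j=1}^n\Big(1+\frac{2|k|}{a_j}\Big).
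\end{equation}

For $z=\nu+ik$ one has $|\Gamma(z)|\le\sqrt{2\pi}\,|z|^{\nu-1/2}e^{-\pi|k|/2}e^{1/(6|z|)}$ \cite[(5.6.9)]{DLMF}. For $k\ge0$ we also have $(\nu+k)/\sqrt2\le|z|\le\nu+k$. Together these imply
\begin{equation}\label{eq:wbound}
 e^{\pi k}w_\nu(k)\le\sqrt2\,e^{1/(3\nu)}\,\frac{2^{2\nu}(\nu+k)^{2\nu-1}}{\Gamma(2\nu)},\qquad k\ge0 .
\end{equation}
Finally, Stirling's formula \cite[(5.11.9)]{DLMF} and \eqref{eq:rec} give, as $k\to\infty$,
\begin{equation}\label{eq:asym}
 e^{\pi k}w_\nu(k)\sim\frac{2^{2\nu}k^{2\nu-1}}{\Gamma(2\nu)},\qquad
 p_{\nu,n}(k)\sim(2k)^n\Big(\frac{\Gamma(2\nu)}{n!\,\Gamma(2\nu+n)}\Big)^{1/2}.
\end{equation}

\end{document}
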